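\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norme}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A SHORT PROOF FOR $\gamma$-BOUNDED SEMIGROUPS]{A SHORT PROOF OF THE GOMILKO-SHI-FENG THEOREM FOR $\gamma$-BOUNDED $C_0$-SEMIGROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A60, 47D06}
\keywords{$\gamma$-boundedness, $K$-convexity, half-plane functional calculus, square functions}

\begin{document}

\begin{abstract}
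Arnold characterized the generators of $\gamma$-bounded $C_0$-semigroups on a $K$-convex space by two square function estimates for the resolvent, and also by a strong $\gamma$-$m$-bounded functional calculus. We give a short proof of this theorem. The two estimates are read as bounds for a finite matrix of operators and for its transpose. Each of the two substantial implications then amounts to writing a Riemann sum as a product of three matrices.
\end{abstract}

\maketitle

\section{INTRODUCTION}

By a theorem of Gomilko \cite{gom} and of Shi and Feng \cite{shifeng}, the generators of bounded $C_0$-semigroups on a Hilbert space are recognized by $L^2$-estimates, along vertical lines, for the resolvent and its adjoint. Batty, Haase and Mubeen \cite{bhm} related these estimates to bounds for the operators $f^{(m)}(A)$, where $f$ is bounded and holomorphic on a half-plane. Haase and Rozendaal \cite{haa-roz} obtained such bounds for $\gamma$-bounded semigroups on Banach spaces. Arnold \cite[Theorem 4.1]{arn1} then proved that on a $K$-convex space the Hilbert space equivalences all survive, provided that bounded sets are replaced by $\gamma$-bounded sets and $L^2$-norms by $\gamma$-norms.

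The purpose of this note is to prove Arnold's theorem (Theorem \ref{main} below) by an argument on finite matrices. Integrating the resolvent against an orthonormal system produces a matrix $S$ of operators. The first square function estimate is a bound for $S$, and the second is a bound for its transpose $S^t$. Up to constants, the proof consists of the two formulas
\[
S=\lim UDW
\qquad\text{and}\qquad
\diag\big((\omega-\alpha_k)f_k'(A)\big)=\lim S^t\Phi S,
\]
in which $U,W,\Phi$ are scalar contractions and $D$ is a diagonal matrix of semigroup operators. Transposing the first formula gives the bound for $S^t$ at no cost. A single exponential test function leads back from the calculus, of any order, to the semigroup. We need neither the $\gamma$-multiplier theorem, nor the Fourier transform on $\gamma$-spaces, nor sun dual semigroups, weak $\gamma$-boundedness, the convergence lemma or a generation theorem.

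Several of the ideas are borrowed. The passage from the Laplace transform to square functions, and from there to Cauchy's formula for $f'$, is the classical one of \cite{gom,shifeng,bhm}. The use of Cauchy's inequalities and of the test functions $e^{-tz}$ is taken from \cite{bhm,arn1}. Estimating functions of a semigroup by factorization through a scalar operator goes back to Peller \cite{pel} and Haase \cite{haa2}. The action of scalar matrices on Gaussian norms and on their duals underlies the work of Kalton and Weis \cite{kal-wei}; see also \cite{klw}. The closest later results are Arnold's discrete version of the theorem on arbitrary Banach spaces \cite[Section 4]{arn2}, and the characterization of $\gamma$-bounded semigroups by another functional calculus, due to Arnold and Le Merdy \cite[Theorem 6.2]{arn-lem}. Both use the theory of $\gamma$-spaces. What we contribute is the reduction of the theorem to the two finite factorizations above.

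Section 2 fixes the definitions and proves Cauchy's formula in the form we need. Section 3 establishes a matrix version of the theorem on every Banach space. In Section 4 we translate it into square function estimates, which is the only place where $K$-convexity is used. Section 5 compares the argument with the original one.

\section{BACKGROUND AND PRELIMINARIES}

Throughout, $X$ is a complex Banach space, $\mathcal L(X)$ is the algebra of bounded operators on $X$, and $\N_N=\{1,\ldots,N\}$.

\subsection{The half-plane calculus}
Put $R_\alpha=\{z\in\C:\re z>\alpha\}$. A closed, densely defined operator $A$ is of \emph{half-plane type} $\omega\in\R$ if its resolvent $R(z)=R(z,A)=(z-A)^{-1}$ exists for $\re z<\omega$ and is bounded on $\{\re z\le\alpha\}$ for each $\alpha<\omega$.

Choose $\mu<\alpha<\beta<\omega$, let $\Gamma_\beta$ be the line $\re z=\beta$ oriented downwards, and set
\[
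Q=R(\mu),\qquad \varphi(z)=(z-\mu)^{-2}.
\]
For $f\in H^\infty(R_\alpha)$ one defines
\[
f(A)=(\mu-A)^2\,\frac1{2\pi i}\int_{\Gamma_\beta}f(z)\varphi(z)R(z)\,dz
\]
on its natural domain. This operator is closed and does not depend on the choices made. The integral commutes with $Q$, so the domain of $f(A)$ contains the dense subspace $\Dom(A^2)=Q^2X$, and
\begin{equation}\label{calculus}
f(A)Q^2=\frac1{2\pi i}\int_{\Gamma_\beta}f(z)\varphi(z)R(z)\,dz.
\end{equation}
We use only the algebraic rules of this calculus (see \cite[Section 2]{bhm} and \cite[Chapter 1]{haa1}). The function $1$ gives $I$, the function $(\lambda-z)^{-1}$ gives $R(\lambda)$ when $\re\lambda<\alpha$, and $(fg)(A)=f(A)g(A)$ when $g(A)$ is bounded.

By Cauchy's inequalities, the derivatives of $f$ are bounded on every smaller half-plane, so $f^{(m)}(A)$ is defined for all $m\geq 1$. The next formula is a variant of one in \cite[Section 5]{bhm}.

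\begin{lem}\label{cauchy}
Let $\alpha<\beta<\omega$, $f\in H^\infty(R_\alpha)$ and $x\in\Dom(A^2)$. Then
\[
f'(A)x=-\frac1{2\pi}\int_\R f(\beta+it)R(\beta+it)^2x\,dt,
\]
and the integral converges absolutely.
\end{lem}

\begin{proof}
After a slight increase of $\alpha$, we may assume that $f'$ is bounded on $R_\alpha$. Two applications of the resolvent identity give
\[
R(z)Q^2=\varphi(z)R(z)+r(z),\qquad r(z)=\frac{Q^2}{z-\mu}-\frac{Q}{(z-\mu)^2}.
\]
Differentiating, we get $R(z)^2Q^2=-(\varphi R)'(z)-r'(z)$. Both terms are $O(|z|^{-2})$ on $\Gamma_\beta$. The function $fr'$ is holomorphic and $O(|z|^{-2})$ on $R_\alpha$, so its integral over $\Gamma_\beta$ vanishes. An integration by parts now yields
\[
\int_{\Gamma_\beta}f(z)R(z)^2Q^2\,dz=\int_{\Gamma_\beta}f'(z)\varphi(z)R(z)\,dz=2\pi i\,f'(A)Q^2.\qedhere
\]
\end{proof}

\subsection{Matrices and $\gamma$-boundedness}
Let $(\gamma_k)_{k\ge1}$ be independent standard complex Gaussian variables. We equip $X^N$ with the norm
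\[
\norme{x}_G=\Big(\mathbb E\Big\Vert\sum_{k=1}^N\gamma_kx_k\Big\Vert^2\Big)^{1/2},\qquad x=(x_1,\ldots,x_N).
\]
An $n\times N$ matrix $S=(S_{jk})$ with entries in $\mathcal L(X)$ maps $X^N$ to $X^n$, and $\norme S_G$ denotes its operator norm. The transpose $S^t$ is the $N\times n$ matrix with $(S^t)_{kj}=S_{jk}$; no adjoints are taken.

A set $\mathcal T\subset\mathcal L(X)$ is \emph{$\gamma$-bounded} if there is an $M$ such that $\norme D_G\le M$ for all finite diagonal matrices $D$ with diagonal entries in $\mathcal T$. The least such $M$ is its \emph{$\gamma$-bound}.

Two standard facts will be used repeatedly. First, a bound $\norme S_G\le C$ is preserved under entrywise strong limits. Second, every scalar matrix $U$ satisfies
\begin{equation}\label{ideal}
\norme U_G\le\norme U_{\ell^2\to\ell^2}.
\end{equation}
Indeed, after padding with zeros we may take $U$ square. If $U$ is unitary, \eqref{ideal} holds because the law of $(\gamma_1,\ldots,\gamma_N)$ is unitarily invariant. By the singular value decomposition, every square contraction is an average of two unitaries, and \eqref{ideal} follows.

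\begin{df}[\cite{arn1}]
A $C_0$-semigroup $(T_t)_{t\ge0}$ is of \emph{$\gamma$-type $\omega$} if $\{e^{\omega t}T_t:t\ge0\}$ is $\gamma$-bounded. An operator $A$ of half-plane type $\omega$ has a \emph{strong $\gamma$-$m$-bounded functional calculus of type $\omega$} if
\[
\mathcal F_m=\big\{(\omega-\alpha)^mf^{(m)}(A):\ \alpha<\omega,\ \norme f_{H^\infty(R_\alpha)}\le1\big\}
\]
is a $\gamma$-bounded subset of $\mathcal L(X)$.
\end{df}

\subsection{$K$-convexity and square functions}\label{squares}
This subsection is needed only in Section 4. We pair $X^N$ with $(X^*)^N$ by $\langle x,y\rangle=\sum_k\langle x_k,y_k\rangle$, and write $\norme y_*=\sup\{|\langle x,y\rangle|:\norme x_G\le1\}$ for the dual norm. If $X$ is $K$-convex, there is a constant $K$, independent of $N$, such that
\begin{equation}\label{Kconvex}
\norme y_*\le\norme y_G\le K\norme y_*,\qquad y\in(X^*)^N.
\end{equation}
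The first inequality is Cauchy-Schwarz. The second is the usual dual form of $K$-convexity \cite[Section 7.4]{hnvw}.

Let $Y$ be a Banach space and let $F:\R\times\N_N\to Y$ be continuous and weakly square integrable. One sets
\begin{equation}\label{gammanorm}
\norme F_\gamma=\sup\Big\Vert\Big(\sum_{k=1}^N\int_\R h_j(t,k)F(t,k)\,dt\Big)_{j=1}^n\Big\Vert_G,
\end{equation}
where $(h_j)_{j=1}^n$ runs over the finite orthonormal systems of $L^2(\R\times\N_N)$. By definition, $F\in\gamma(\R\times\N_N;Y)$ if the operator $h\mapsto\int hF$ is a limit of finite rank operators in this norm. When $Y$ contains no copy of $c_0$, this just means that $\norme F_\gamma<\infty$ \cite[Section 9.1]{hnvw}. That is the case for $K$-convex spaces and their duals.

By a \emph{step function} we mean a linear combination of indicators of sets $I\times\{k\}$, with $I$ a bounded interval. It suffices to test \eqref{gammanorm} on step functions. Indeed, suppose that $F$ is continuous and that the supremum over orthonormal systems of step functions is $C<\infty$. Systems with one element give
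\begin{equation}\label{weak}
\norme{\langle F,y^*\rangle}_{L^2(\R\times\N_N)}\le C\norme{y^*},\qquad y^*\in Y^*.
\end{equation}
So $F$ is weakly square integrable and $h\mapsto\int hF$ is bounded. By density and the Gram-Schmidt process, any finite orthonormal system is a limit of orthonormal systems of step functions. Hence $\norme F_\gamma=C$.

\section{RESOLVENT MATRICES AND THE FUNCTIONAL CALCULUS}

In this section $X$ is an arbitrary Banach space and $A$ is of half-plane type $\omega$ on $X$.

\begin{df}
A \emph{resolvent matrix} of $A$ is an $n\times N$ matrix $S$ of the form
\[
S_{jk}=\sqrt{\omega-\alpha_k}\int_\R h_j(t,k)R(\alpha_k+it)\,dt,
\]
where $\alpha_1,\ldots,\alpha_N<\omega$ and $h_1,\ldots,h_n$ are orthonormal step functions in $L^2(\R\times\N_N)$.
\end{df}

\begin{thm}\label{matrixthm}
For every integer $m\ge1$, the following are equivalent.
\begin{itemize}
\item[(a)] $-A$ generates a $C_0$-semigroup of $\gamma$-type $\omega$.
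\item[(b)] There is a constant $C$ such that $\norme S_G\le C$ and $\norme{S^t}_G\le C$ for every resolvent matrix $S$ of $A$.
\item[(c)] $A$ has a strong $\gamma$-$1$-bounded functional calculus of type $\omega$.
\item[(d)] $A$ has a strong $\gamma$-$m$-bounded functional calculus of type $\omega$.
\end{itemize}
\end{thm}

\begin{proof}
Replacing $A$ by $A-\omega$, we take $\omega=0$.

\smallskip
(a) $\Rightarrow$ (b): Let $M$ be the $\gamma$-bound of the semigroup $(T_s)_{s\ge0}$, and let $S$ be a resolvent matrix. Put $\widehat h_j(s,k)=\int_\R h_j(t,k)e^{ist}\,dt$. The formula $R(z)x=-\int_0^\infty e^{zs}T_sx\,ds$ and Fubini's theorem give
\[
S_{jk}x=-\sqrt{|\alpha_k|}\int_0^\infty\widehat h_j(s,k)\,e^{\alpha_ks}\,T_sx\,ds,\qquad x\in X.
\]
The integrand is continuous and decays exponentially. So the integral is the limit, as $q\to\infty$, of its Riemann sums of mesh $1/q$ with nodes $l/q$, $1\le l\le q^2$. In matrix form, this says that
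\begin{equation}\label{factor}
S=-\sqrt{2\pi}\,\lim_{q\to\infty}UDW,\qquad S^t=-\sqrt{2\pi}\,\lim_{q\to\infty}W^tDU^t
\end{equation}
entrywise strongly. Here the inner index is $(k,l)\in\N_N\times\N_{q^2}$, the middle factor is $D=\diag(T_{l/q})_{(k,l)}$, and $U,W$ are the scalar matrices
\[
U_{j,(k,l)}=\frac{\widehat h_j(l/q,k)}{\sqrt{2\pi q}},\qquad
W_{(k,l),k'}=\delta_{kk'}\sqrt{\frac{|\alpha_k|}{q}}\;e^{\alpha_kl/q}.
\]

We have $\norme D_G\le M$. The columns of $W$ are orthogonal, and the squared length of the $k$-th one is at most $\int_0^\infty|\alpha_k|e^{2\alpha_ks}\,ds=1/2$. Hence $\norme W_{\ell^2\to\ell^2}\le1/\sqrt2$.

Let $e_{k,l}$ be the function equal to $(2\pi q)^{-1/2}e^{ilt/q}$ on $[-\pi q,\pi q]\times\{k\}$ and to $0$ elsewhere. These functions are orthonormal. For large $q$, all the $h_j$ vanish for $|t|>\pi q$, and then $U_{j,(k,l)}=\int h_je_{k,l}$. Bessel's inequality gives $\norme U_{\ell^2\to\ell^2}\le1$.

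A scalar matrix and its transpose have the same norm on $\ell^2$. Thus \eqref{ideal} and \eqref{factor} prove (b) with $C=\sqrt\pi M$.

\smallskip
(b) $\Rightarrow$ (c): For $k\in\N_N$, let $\alpha_k<0$ and $\norme{f_k}_{H^\infty(R_{\alpha_k})}\le1$. Fix $0<\theta<1$ and put $\beta_k=\theta\alpha_k$. Divide an interval $[-L,L]$ into intervals $I_l$ of equal length $\varepsilon$, and choose $t_l\in I_l$.

Let $S$ be the resolvent matrix given by $\beta_1,\ldots,\beta_N$ and by the orthonormal functions $\varepsilon^{-1/2}\chi_{I_l\times\{k\}}$. Let $\Phi$ be the scalar contraction $\diag(f_k(\beta_k+it_l))_{(k,l)}$. Then $\norme{S^t\Phi S}_G\le C^2$. The matrix $S^t\Phi S$ is diagonal, and its $k$-th entry is
\[
|\beta_k|\sum_l\varepsilon\,f_k(\beta_k+it_l)\Big(\frac1\varepsilon\int_{I_l}R(\beta_k+it)\,dt\Big)^2.
\]
By uniform continuity, this entry converges in norm, as $\varepsilon\to0$, to
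\[
|\beta_k|\int_{-L}^Lf_k(\beta_k+it)R(\beta_k+it)^2\,dt.
\]
Now let $L\to\infty$ and then $\theta\to1$. For $x_1,\ldots,x_N\in\Dom(A^2)$, Lemma \ref{cauchy} gives
\begin{equation}\label{bound}
\big\Vert\big(|\alpha_k|f_k'(A)x_k\big)_{k=1}^N\big\Vert_G\le\frac{C^2}{2\pi}\norme x_G.
\end{equation}
In particular, each closed operator $f_k'(A)$ is bounded on a dense subspace, and so belongs to $\mathcal L(X)$. Then \eqref{bound} extends to all $x\in X^N$, which is (c).

\smallskip
(c) $\Rightarrow$ (d): Let $\alpha<0$ and $\norme f_{H^\infty(R_\alpha)}\le1$. By Cauchy's inequalities, the function $g=|\alpha/2|^{m-1}f^{(m-1)}/(m-1)!$ is bounded by $1$ on $R_{\alpha/2}$. Since $|\alpha|^mf^{(m)}=2^m(m-1)!\,|\alpha/2|\,g'$, we have $\mathcal F_m\subset2^m(m-1)!\,\mathcal F_1$.

\smallskip
(d) $\Rightarrow$ (a): Put $T_t=(e^{-tz})(A)$ for $t\ge0$. For $t>0$, take $\alpha=-1/t$ and $f(z)=e^{-tz-1}$. Then $|f|\le1$ on $R_\alpha$ and
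\[
|\alpha|^mf^{(m)}(A)=(-1)^me^{-1}T_t.
\]
Hence $\{T_t:t>0\}$ is a $\gamma$-bounded subset of $\mathcal L(X)$.

The rules of the calculus give $T_0=I$ and $T_{s+t}=T_sT_t$. Now fix $\mu<\alpha<\beta<0$ independently of $t$. By \eqref{calculus} and dominated convergence, $t\mapsto T_tQ^2$ is continuous on $[0,\infty)$. As the $T_t$ are uniformly bounded and $Q^2$ has dense range, $(T_t)_{t\ge0}$ is a $C_0$-semigroup. It is $\gamma$-bounded, since $T_0$ is the strong limit of $T_t$ as $t\to 0$. For $\lambda>|\alpha|$, \eqref{calculus} and Fubini's theorem give
\[
\int_0^\infty e^{-\lambda t}T_tQ^2\,dt=\frac1{2\pi i}\int_{\Gamma_\beta}\frac{\varphi(z)R(z)}{\lambda+z}\,dz=(\lambda+A)^{-1}Q^2.
\]
By density, the resolvent of the generator at $\lambda$ is $(\lambda+A)^{-1}$. So the generator is $-A$.
\end{proof}

\begin{rem}
If $M$ is the $\gamma$-bound of $\{e^{\omega t}T_t:t\ge0\}$, the proof shows that the $\gamma$-bound of $\mathcal F_1$ lies between $M/e$ and $M^2/2$. The factor $1/2$ cannot be lowered: take $X=\C$, $A=0$, $\omega=0$ and $f(z)=z/(z-2\alpha)$.

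Whether (a) implies (c) on every Banach space was asked in \cite[Section 6]{arn1}. We do not claim the answer as new, since it can also be deduced from the functional calculus of \cite[Theorem 6.2]{arn-lem}.
\end{rem}

\section{ARNOLD'S THEOREM ON $K$-CONVEX SPACES}

\begin{thm}[{\cite[Theorem 4.1]{arn1}}]\label{main}
Suppose that $X$ is $K$-convex and that $A$ is of half-plane type $\omega$ on $X$. For every integer $m\ge1$, the following are equivalent.
\begin{itemize}
\item[(i)] $-A$ generates a $C_0$-semigroup of $\gamma$-type $\omega$.
\item[(ii)] There is a constant $C>0$ with the following property. Whenever $N\ge1$, $\alpha_1,\ldots,\alpha_N<\omega$, $x_1,\ldots,x_N\in X$ and $y_1,\ldots,y_N\in\overline{\Dom(A^*)}$, the functions
\begin{align*}
F_x(t,k)&=\sqrt{\omega-\alpha_k}\,R(\alpha_k+it,A)x_k,\\
F^*_y(t,k)&=\sqrt{\omega-\alpha_k}\,R(\alpha_k+it,A^*)y_k
\end{align*}
lie in $\gamma(\R\times\N_N;X)$ and $\gamma(\R\times\N_N;X^*)$ respectively, with
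\[
\norme{F_x}_\gamma\le C\norme x_G\qquad\text{and}\qquad\Vert F^*_y\Vert_\gamma\le C\norme y_G.
\]
\item[(iii)] $A$ has a strong $\gamma$-$1$-bounded functional calculus of type $\omega$.
\item[(iv)] $A$ has a strong $\gamma$-$m$-bounded functional calculus of type $\omega$.
\end{itemize}
\end{thm}

\begin{proof}
Again we take $\omega=0$. We only have to show that (ii) is equivalent to condition (b) of Theorem \ref{matrixthm}. Let $S$ be the resolvent matrix given by $(\alpha_k)$ and $(h_j)$, and let $(S^t)^*:(X^*)^N\to(X^*)^n$ be the adjoint of $S^t$. Since $R(z,A^*)=R(z,A)^*$, for all $x\in X^N$ and $y\in(X^*)^N$ we have
\begin{equation}\label{dictionary}
\Big(\int h_jF_x\Big)_{j=1}^n=Sx,\qquad\Big(\int h_jF_y^*\Big)_{j=1}^n=(S^t)^*y.
\end{equation}

\smallskip
(b) $\Rightarrow$ (ii): We have $\norme{Sx}_G\le C\norme x_G$ and, by \eqref{Kconvex},
\[
\norme{(S^t)^*y}_G\le K\norme{(S^t)^*y}_*\le KC\norme y_*\le KC\norme y_G.
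\]
By \eqref{dictionary} and Subsection \ref{squares}, this proves (ii), even for arbitrary $y_k\in X^*$.

\smallskip
(ii) $\Rightarrow$ (b): The bound $\norme S_G\le C$ is immediate from \eqref{dictionary}. To bound $S^t$ we must pass from $\Dom(A^*)$ to $X^*$. As in the theory of adjoint semigroups \cite[Chapter 1]{ner}, we use the operators $J_\lambda=\lambda(\lambda+A)^{-1}$, $\lambda>0$. Since $-A$ is not yet known to be a generator, we first check that they are uniformly bounded.

Take unit vectors $v\in X$ and $v^*\in X^*$, and put $\psi(z)=\langle R(z)v,v^*\rangle$. The first estimate of (ii) with $N=1$, together with \eqref{weak}, gives $\int_\R|\psi(\alpha+it)|^2\,dt\le C^2/|\alpha|$ for $\alpha<0$. By the mean value inequality on the disc of centre $-\lambda$ and radius $\lambda/2$,
\[
|\psi(-\lambda)|^2\le\frac4{\pi\lambda^2}\int_{-3\lambda/2}^{-\lambda/2}\frac{C^2}{|\alpha|}\,d\alpha\le\frac{4C^2}{\lambda^2}.
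\]
Therefore
\begin{equation}\label{J}
\norme{J_\lambda}\le2C,\qquad\lambda>0.
\end{equation}
On the dense subspace $\Dom(A)$ we have $J_\lambda v-v=-\lambda^{-1}J_\lambda Av$. Hence $J_\lambda\to I$ strongly as $\lambda\to\infty$.

Let $u\in X^n$ and $y\in(X^*)^N$, and let $J_\lambda$ act coordinatewise. The coordinates of $J_\lambda^*y$ lie in $\Dom(A^*)$. So the second estimate of (ii), with \eqref{dictionary}, \eqref{J} and \eqref{Kconvex}, gives
\begin{align*}
|\langle J_\lambda S^tu,y\rangle|=|\langle u,(S^t)^*J_\lambda^*y\rangle|
&\le C\norme u_G\norme{J_\lambda^*y}_G\\
&\le2KC^2\norme u_G\norme y_*.
\end{align*}
Let $\lambda\to\infty$ and take the supremum over $\norme y_*\le1$. By the Hahn-Banach theorem, $\norme{S^t}_G\le2KC^2$.
\end{proof}

\section{AN OVERVIEW OF THE TWO PROOFS}

We close by recording what takes the place of each part of the original argument. Numbers refer to the arXiv version of \cite{arn1}.

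The implication (i) $\Rightarrow$ (ii) is obtained there from the $\gamma$-multiplier theorem and the extension of the Fourier-Plancherel transform to $\gamma$-spaces. The argument is then repeated for the sun dual semigroup. Here both estimates come from \eqref{factor} and Bessel's inequality.

The implication (ii) $\Rightarrow$ (iii) rests there on the $\gamma$-H\"older inequality, on $K$-convex duality relative to a norming subspace, and on an approximation of $f$ through the convergence lemma. Here it is the product $S^t\Phi S$, and Lemma \ref{cauchy} treats all bounded $f$ at once. The original argument also uses that $\overline{\Dom(A^*)}$ is norming, a fact recalled in \cite{arn1} for semigroup generators. Estimate \eqref{J} justifies it under (ii) alone.

The longest part of the original proof is the return from (iv) to (iii) and (i), in Lemma 3.5, Proposition 3.7 and Theorems 3.8 and 3.10 of \cite{arn1}. It derives a weak $\gamma$-Gomilko-Shi-Feng condition of order $m+1$, descends to order $1$ by integral means of weak$^*$ $\gamma$-bounded sets, and applies the generation theorem \cite[Theorem 6.4]{bhm}. None of this is needed once the exponential test function is inserted directly in the calculus of order $m$.

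Beyond elementary analysis and the Laplace formula for the resolvent, Theorem \ref{matrixthm} thus depends only on the algebraic rules of the half-plane calculus. Theorem \ref{main} uses in addition the two textbook facts of Subsection \ref{squares}, namely \eqref{Kconvex} and the description of $\gamma$-spaces in the absence of $c_0$. Both are also used in \cite{arn1}.

\end{document}
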